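\documentclass[11pt]{amsart}
\usepackage{hyperref,a4wide,amsmath,amssymb,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\hz}{\hat z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Exc}{Exc}

\begin{document}

\title[Rational maps with a round hole]{Continuity, slow recurrence and bifurcation sets for rational maps with a round hole}
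\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a rational map, let $a\in\C$, and let $K(t)$ consist of the points of the Julia set whose orbits stay at distance at least $t$ from $a$. Write $\EE$ for the bifurcation set of $t\mapsto K(t)$. For every hyperbolic polynomial other than a power map centered at $a$, we prove that $t\mapsto\dim_H K(t)$ is continuous and that
\[
\dim_H\big(\EE\cap[t,\infty)\big)=\min\{1,\dim_H K(t)\}\qquad\forall\,t>0 .
\]
This carries theorems of Urba\'nski and of Allaart and Kong from the interval to the complex plane. The hole need not be small or generic. For an arbitrary rational map, we show that the entropy of $K(t)$ is continuous as long as the closed hole misses the closure of the postcritical set. Outside explicit degenerate cases, we also bound the dimension of $\EE$ from below by the dynamical dimension of the survivor sets, capped at one. The main step is to show that typical orbits of a measure of positive entropy cannot approach the boundary of the hole exponentially fast.
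\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $f$ be a rational map of degree $d\ge2$ with Julia set $J$, and fix $a\in\C$. For $t>0$ put
\[
K(t):=\{z\in J:\ |f^n(z)-a|\ge t\ \ \forall\,n\ge0\},\qquad \eta(t):=\dim_H K(t).
\]
Thus $K(t)$ is the \emph{survivor set} for the hole $\{|z-a|<t\}$, whose boundary we call $\Ga_t$.

In dimension one such sets are well understood. Urba\'nski \cite{U1,U2} showed, for expanding circle maps, that the dimension of the survivor set is a devil's staircase, and Raith \cite{Ra} studied its continuity for piecewise monotone maps. Kalle et al.\ \cite{KKLL} obtained a devil's staircase for the $\beta$-transformation. In the complex plane, Ferguson and Pollicott \cite{FP} and Pollicott and Urba\'nski \cite{PoU} found the asymptotics of escape rates and dimensions as the hole shrinks to a point. Those results are perturbative, as are the continuity theorems of Demers and Wright \cite{DW} for hyperbolic systems. They give no information about a hole of fixed, arbitrary size.

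The sets $K(t)$ decrease with $t$. Their \emph{bifurcation set} and \emph{dimension bifurcation set} are
\[
\EE:=\{t>0:\ K(s)\ne K(t)\ \ \forall\,s>t\},\qquad \BB:=\{t>0:\ \eta(s)<\eta(t)\ \ \forall\,s>t\}.
\]
For the $\beta$-transformation with a hole at $0$, Kalle et al.\ conjectured that the part of the bifurcation set beyond $t$ has the same dimension as the survivor set at $t$. Baker and Kong \cite{BK} confirmed this for multinacci bases, and Allaart and Kong \cite{AK} for all $\beta>1$. As pointed out in \cite{AK}, this is one case of a correspondence between parameter space and dynamical space that goes back to Douady \cite{Do}; see also \cite{CT,Ti}. The proofs in \cite{BK,AK} depend on the order of the interval, and on the fact that the boundary of the hole is finite. In the plane there is no order, and $\Ga_t$ may meet the Julia set in a set of positive dimension. We prove that both continuity and the dimension identity survive. As usual, a compact forward invariant set is \emph{hyperbolic} if some iterate of $f$ is expanding on it.

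\begin{theorem}\label{thm:main}
Let $f$ be a polynomial which is not of the form $a+c(z-a)^d$, and let $t>0$ be such that $K(t)$ is hyperbolic. Then $\eta$ is continuous at every point of $[t,\infty)$, and
\begin{equation}\label{eq:identity}
\dim_H\big(\EE\cap[t,\infty)\big)=\min\{1,\dim_H K(t)\}.
\end{equation}
If $t\in\BB$, then \eqref{eq:identity} also holds with $[t,t+\ep)$ in place of $[t,\infty)$, for every $\ep>0$. If $\eta(t)<1$, then on $[t,\infty)$ the function $\eta$ is locally constant outside a closed Lebesgue null set.
\end{theorem}

For a hyperbolic polynomial this covers every $t>0$. By Ma\~n\'e's theorem \cite{Ma2} it also covers, for instance, $z^2+c$ with a hole of any radius at $0$, when $c$ is a Misiurewicz parameter. The exclusion is necessary: for $z^d$ and $a=0$ we have $\EE=\{1\}$, and $\eta$ jumps from $1$ to $0$ there.

Theorem \ref{thm:main} is a consequence of two results in which $f$ need not be hyperbolic or polynomial. Let $h(t)$ be the topological entropy of $f$ on $K(t)$, and define the \emph{dynamical dimension}
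\[
D(t):=\sup\{h_\mu/\chi_\mu:\ \mu\text{ is ergodic},\ \mu(K(t))=1,\ h_\mu>0\}.
\]
Here $h_\mu$ is the entropy and $\chi_\mu$ the Lyapunov exponent of $\mu$. We give $h$, $\eta$ and $D$ the value $0$ when the relevant set is empty. The ratio $h_\mu/\chi_\mu$ is the dimension of $\mu$ \cite{Ma1}, so $D\le\eta$. If $K(t)$ is hyperbolic, then it carries an ergodic measure of full dimension \cite{GP}, and $D(t)=\eta(t)$.

Let $P$ be the union of the forward orbits of the critical values, and let $\Exc$ be the exceptional set, consisting of the (at most two) points with finite grand orbit. We call a circle \emph{symmetric} if the reflection in it preserves both $P$ and $\Exc$.

\begin{theorem}\label{thm:continuity}
Let $f$ be any rational map of degree at least two, and let $t>0$.
\begin{enumerate}[{\rm(i)}]
\item If $\{|z-a|\le t\}$ is disjoint from $\overline P$, then $h$ is continuous at $t$ and $D$ is right-continuous at $t$.
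\item If $K(t)$ is hyperbolic and $\Ga_t$ is not symmetric, then $h$ and $\eta$ are continuous at $t$.
\item If $D(t)>1$, then $D$ is right-continuous at $t$.
\end{enumerate}
\end{theorem}

Call a circle $\Ga$ \emph{preperiodic} if $f^k(\Ga)\cap f^l(\Ga)$ is infinite for some $0\le k<l$. We say that $(f,a)$ is \emph{non-degenerate} if $f$ is not a Latt\`es map and no circle $\Ga_t$ is symmetric or preperiodic.

\begin{theorem}\label{thm:bifurcation}
Let $(f,a)$ be non-degenerate. Then for every $t>0$,
\[
\min\{1,D(t+)\}\le\dim_H\big(\EE\cap[t,\infty)\big)\le\min\{1,\eta(t)\}.
\]
If $D(s)<D(t+)$ for all $s>t$, then the same bounds hold for $\EE\cap[t,t+\ep)$, for every $\ep>0$.
\end{theorem}

Three cases are left open. We do not know whether $h$ can jump at a non-symmetric circle when the closed hole meets $\overline P$ and $K(t)$ is not hyperbolic. For non-hyperbolic $K(t)$, the two bounds in Theorem \ref{thm:bifurcation} are not known to agree in general. Finally, Latt\`es maps are not covered by Theorem \ref{thm:bifurcation}.

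\subsection{Connection with Markov spectra}
By Lemma \ref{lem:E} below, $\EE$ is the set of positive values of $\inf_n|f^n(z)-a|$ on $J$. It is therefore a one-sided dynamical Markov spectrum. Moreira \cite{Mo} proved continuity of dimension, and a formula of the type \eqref{eq:identity}, for the classical Markov and Lagrange spectra. Cerqueira, Matheus and Moreira \cite{CMM} did so for generic thin conservative horseshoes and generic height functions. In our setting the map and the height function are given, so we cannot perturb to obtain transversality. We do borrow from these papers and from \cite{U2,BK} the device of producing bifurcation points by placing a nearly extremal word in front of a large subsystem.

\subsection{Connection with Katok's theorem}
Katok's construction \cite{Ka}, adapted to rational maps in \cite[Chapter 11]{PU}, approximates a measure of positive entropy by horseshoes lying \emph{near} its support. These horseshoes may enter the hole. To keep them out, one must know that typical orbits approach $\Ga_t$ slowly. In dimension one, positive entropy is enough, essentially by the work of Hofbauer \cite{Ho}. In higher dimensions one usually asks that the entropy exceed that of the boundary, as in the work of Buzzi \cite{Bu}. This is too much to ask of a survivor set of dimension less than one. Our Theorem \ref{thm:slow} applies to measures of arbitrarily small positive entropy.

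Its proof uses the affine coordinates attached to backward orbits, familiar from \cite{BFU,LM,BJ}, together with a count of good scales in the spirit of \cite{HS}. It also uses a reflection argument for Poincar\'e functions of the kind found in \cite{EvS}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} deals with degenerate circles, inverse branches and horseshoes, and Section \ref{sec:E} describes $\EE$. In Section \ref{sec:key} we state the slow recurrence theorem and deduce Theorem \ref{thm:continuity} from it. Section \ref{sec:past} divides measures into flat and non-flat ones, which are treated in Sections \ref{sec:nonflat} and \ref{sec:flat}. Section \ref{sec:distance} constructs large subsets of $\EE$, and Section \ref{sec:other} completes the proofs.

\subsection{List of notation}
\begin{itemize}
\item $B(z,r)$ is an open disc, and $kB$ is the disc concentric with $B$ and $k$ times as large;
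\item $F$ is the distance to the center of the hole;
\item $\hz=(z_n)_{n\in\mathbb Z}$ is a full orbit, and $T$ is the shift on full orbits;
\item $g_n$ is a branch of $f^{-n}$, and $\varphi$ is a chart as in \eqref{eq:chart};
\item $\La$ is a horseshoe and $X$ is its orbit;
\item $\cG_n$ is the symbolic past at time $n$, and $\nu$ is the law of $z_0$ given $\cG_0$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Degenerate circles}

\begin{lemma}\label{lem:poly}
If $f$ is a polynomial not of the form $a+c(z-a)^d$, then $(f,a)$ is non-degenerate.
\end{lemma}

\begin{proof}
A polynomial is not a Latt\`es map, and the hypothesis means that $a\notin\Exc$. The reflection $\sigma$ in $\Ga_t$ takes $\infty\in\Exc$ to $a$, so $\Ga_t$ is not symmetric.

Suppose that $f^k(\Ga_t)\cap f^l(\Ga_t)$ is infinite, with $k<l$. Let $C_k\subset\Ch\times\Ch$ be the irreducible algebraic curve parametrized by
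\[
z\mapsto(x,y)=\big(f^k(z),\overline{f^k(\sigma z)}\big).
\]
It contains $(w,\bar w)$ for every $w\in f^k(\Ga_t)$. Hence $C_k$ and $C_l$ share infinitely many points, and so they coincide. Let $e_k$ be the local degree of $f^k$ at $a$. If $x\to\infty$ on $C_k$, then $z\to\infty$ and $\sigma z\to a$, so that
\[
\big|y-\overline{f^k(a)}\big|\asymp|x|^{-e_k/d^k}.
\]
Comparing with $C_l$ gives $f^k(a)=f^l(a)$ and $e_l/e_k=d^{l-k}$. Thus $f^k(a)$ is a totally ramified fixed point of $f^{l-k}$, and it is exceptional. Since $\Exc$ is completely invariant, $a\in\Exc$, a contradiction.
\end{proof}

\begin{remark}
If $f$ is a hyperbolic rational map and $a\in J$, then at most one $\Ga_t$ is symmetric. Indeed, $P$ has at least two points and $a\notin\overline P$, whereas two symmetric circles would make $P$ invariant under a dilation centered at $a$. By Theorem \ref{thm:continuity}, $\eta$ then has at most one discontinuity.
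\end{remark}

\subsection{Inverse branches and charts}
From now on we conjugate $f$ by $z\mapsto1/(z-a)$, keeping the same names for all objects. The distance to the center of the hole becomes $F(z)=1/|z|$, and $K(t)$ lies in the closed disc bounded by $\Ga_t$. In particular $f$ has no poles on $K(t)$, and we can use the Euclidean metric.

Let $(z_{-n})_{n\ge0}$ be a backward orbit in $\C$. We call it \emph{regular} if on some disc about $z_0$ there are univalent branches $g_n$ of $f^{-n}$ with $g_n(z_0)=z_{-n}$ and $g_n'(z_0)\to0$, such that
\begin{equation}\label{eq:chart}
\varphi:=\lim_{n\to\infty}\frac{g_n-z_{-n}}{g_n'(z_0)}
\end{equation}
exists uniformly. The univalent function $\varphi$ is the \emph{chart} of the backward orbit. A \emph{$\varphi$-line} is the preimage under $\varphi$ of a straight line.

In the rest of this section $\mu$ is an ergodic measure with compact support in $\C$ and entropy $h_\mu>0$. By Ruelle's inequality $\chi_\mu>0$, so $\log|f'|$ is integrable. The natural extension of $\mu$ is a $T$-invariant probability measure $\PP$ on full orbits $\hz=(z_n)$. An estimate $u_n\ge e^{-o(n)}$ will mean that all $u_n$ are positive and $\liminf n^{-1}\log u_n\ge0$.

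The next lemma is a standard form of Pesin's theorem; compare \cite[Section 11.2]{PU}.

\begin{lemma}\label{lem:pesin}
Let $V\subset\C$ be open, and suppose that $\dist(z_{-n},\C\setminus V)\ge e^{-o(n)}$ almost surely. Then almost every backward orbit is regular, with $|g_n'(z_0)|=e^{-n\chi_\mu+o(n)}$. Moreover, there is $r=r(\hz)>0$ such that each $g_n$ is univalent on $B(z_0,r)$, maps this disc into a compact subset of $V$, and satisfies $\frac12\le|g_n'(z)/g_n'(z_0)|\le2$ on it.
\end{lemma}

\begin{proof}
The ergodic theorem gives $|f'(z_{-n})|=e^{o(n)}$ and $|(f^n)'(z_{-n})|=e^{n\chi_\mu+o(n)}$. As $f''$ is bounded near the support, $f$ is univalent on the disc of radius $c|f'(z_{-n})|$ about $z_{-n}$, and there
\[
\big|f'(x)/f'(z_{-n})-1\big|\le C|x-z_{-n}|/|f'(z_{-n})| .
\]
These radii and the distances to $\C\setminus V$ decay subexponentially, while $1/|(f^n)'(z_{-n})|$ decays exponentially. For small $r$, induction on $n$ therefore produces the branches $g_n$ on $B(z_0,r)$, with exponentially small images inside these discs and inside $V$. The right-hand sides of the last display, with $x=g_n(z)$, are uniformly summable with small sum. This gives the distortion bound and the convergence in \eqref{eq:chart}.
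\end{proof}

\subsection{Horseshoes}
Let $B$ be a disc, and let $g^1,\dots,g^N$, with $N\ge2$, be distinct branches of one inverse iterate $f^{-n}$. Assume that they are univalent on $2B$, that $g^i(\overline B)\subset B$, and that $\sup_B|(g^i)'|<1$. Their images are disjoint. We call the attractor $\La$ of these maps a \emph{horseshoe}, and $X:=\bigcup_{i<n}f^i(\La)$ its \emph{orbit}. For a word $u$, we write $g^u$ for the corresponding composition and call $g^u(\La)$ a \emph{cylinder}. The set $X$ is a hyperbolic subset of $J$. By Bowen's formula, $\La$ carries an $f^n$-invariant Gibbs measure of dimension $\dim_H\La$.

\begin{lemma}\label{lem:horseshoe}
Let $U\subset\C$ be open, and suppose that $\dist(f^n(z),\C\setminus U)\ge e^{-o(n)}$ for $\mu$-almost every $z$. Then for every $\ep>0$ there is a horseshoe $\La$ whose orbit $X$ lies in $U$, with
\[
h_{\rm top}(f|_X)>h_\mu-\ep,\qquad \dim_H\La>h_\mu/\chi_\mu-\ep.
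\]
\end{lemma}

\begin{proof}
We first reverse time. Put $\phi(\hz)=-\log\dist(z_0,\C\setminus U)$. There are a constant $C$ and a set $A$ of positive measure on which $\phi\circ T^n\le n+C$ for all $n\ge0$. The times $n_1<n_2<\cdots$ at which $T^{-n}\hz\in A$ satisfy $n_{k+1}/n_k\to1$ almost surely. For $n_k<n\le n_{k+1}$ we get $\phi(T^{-n}\hz)\le n_{k+1}-n+C=o(n)$. So Lemma \ref{lem:pesin} applies with $V=U$.

Fix a small $\ep'>0$. By the Brin--Katok theorem \cite{BrK} and Lemma \ref{lem:pesin}, there are constants $\rho,r,C,n_0$ and a set $G$ of positive measure on which the following hold.
\begin{enumerate}[(a)]
\item For $n\ge n_0$, the $(n,\rho)$-Bowen ball about $z_0$ has measure at most $e^{-n(h_\mu-\ep')}$.
\item For $n\ge0$, the branch $g_n$ maps $B(z_0,4r)$ univalently into a compact subset of $U$, and $C^{-1}e^{-n(\chi_\mu+\ep')}\le|g_n'|\le Ce^{-n(\chi_\mu-\ep')}$ on that disc.
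\end{enumerate}
Decrease $r$ so that $2Cr<\rho$. Then shrink $G$ so that $z_0\in\frac12B$ on $G$, for a fixed disc $B$ of radius $r$.

By ergodicity, $\PP(G\cap T^nG)\ge\PP(G)^2/2$ for infinitely many $n$. For such a large $n$ and $\hz\in G\cap T^nG$, the branch $g_n$ is a contraction taking $\overline B$ into $B$. Its image $g_n(B)$ lies in the $(n,\rho)$-Bowen ball about $z_{-n}$, so it has measure at most $e^{-n(h_\mu-\ep')}$. These images cover a set of measure at least $\PP(G)^2/2$. The number of distinct branches obtained in this way is therefore $N\ge\frac12\PP(G)^2e^{n(h_\mu-\ep')}$.

They define a horseshoe, whose orbit lies in $U$ by (b). Its orbit has entropy at least $n^{-1}\log N$, and its dimension is at least $\log N/(n(\chi_\mu+\ep')+\log C)$.
\end{proof}

\section{Characterization of the bifurcation set}\label{sec:E}

\begin{lemma}\label{lem:E}
For $t>0$ the following are equivalent:
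\begin{enumerate}[{\rm(i)}]
\item $t\in\EE$;
\item some $z\in K(t)$ has $F(z)=t$;
\item $t=\inf_{n\ge0}F(f^n(z))$ for some $z\in J$.
\end{enumerate}
The set $\EE$ is closed in $(0,\infty)$, and $K(s)=K(s')$ whenever $s<s'$ and $\EE\cap[s,s')=\emptyset$.
\end{lemma}

\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i). If (i) holds, then for each $k$ some point of $K(t)$ has an iterate $x_k$ with $t\le F(x_k)<t+1/k$. A limit point of $(x_k)$ satisfies (ii). Closedness follows from (ii) and compactness. Finally, for $z\in K(s)\setminus K(s')$ the infimum in (iii) lies in $\EE\cap[s,s')$.
\end{proof}

\section{The key ideas}\label{sec:key}

The following theorem is the core of the paper. It is proved in Sections \ref{sec:past}--\ref{sec:flat}.

\begin{theorem}\label{thm:slow}
Let $\mu$ be an ergodic measure of positive entropy whose support $K$ lies in $K(t)$. Assume one of the following:
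\begin{enumerate}[{\rm(a)}]
\item the closed hole $\{F\le t\}$ is disjoint from $\overline P$;
\item $K$ is hyperbolic and $\Ga_t$ is not symmetric;
\item $h_\mu>\chi_\mu$.
\end{enumerate}
Then $\dist(f^n(z),\Ga_t)\ge e^{-o(n)}$ for $\mu$-almost every $z$.
\end{theorem}

Suppose that $z_n$ is exponentially close to $\Ga_t$. Then for a time proportional to $n$ the orbit must follow the images of a short arc of $\Ga_t$, and these images are almost straight in the charts. If the law of the present given the past is not carried by a $\varphi$-line, the orbit has many chances to move off these arcs. If it is carried by a $\varphi$-line, we compare that line with $\Ga_t$. Under (a) or (b) the two have contact of bounded order. The orbit would then have to follow one of boundedly many points, which positive entropy forbids.

\begin{proof}[Proof of Theorem \ref{thm:continuity}, assuming Theorem \ref{thm:slow}]
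The functions $h,D,\eta$ are non-increasing. Let $\mu$ satisfy the hypotheses of Theorem \ref{thm:slow}, and apply Lemma \ref{lem:horseshoe} with $U=\{F>t\}$. The orbit of the resulting horseshoe is a compact subset of $U$, so it lies in $K(s)$ for some $s>t$. Hence
\[
h(t+)\ge h_\mu,\qquad D(t+)\ge h_\mu/\chi_\mu .
\]
In cases (i) and (ii) this applies to every ergodic measure of positive entropy on $K(t)$. With the variational principle, it gives right-continuity of $h$ and $D$. In case (iii), use the measures with $h_\mu/\chi_\mu>1$.

Entropy is upper semicontinuous on the invariant measures of a rational map \cite{Ly}, and $K(t)=\bigcap_{s<t}K(s)$. Therefore $h$ is always left-continuous.

In case (ii), $K(s)$ is hyperbolic for all $s$ near $t$, so $\eta=D$ near $t$. It remains to show that $D(t-)\le D(t)$. Take $s_k\nearrow t$ and measures $\mu_k$ on $K(s_k)$ whose ratios $h_{\mu_k}/\chi_{\mu_k}$ tend to $D(t-)$. We may assume that they converge to a measure $\mu$ on $K(t)$. Since $\log|f'|$ is continuous near $K(t)$, we have $\chi_{\mu_k}\to\chi_\mu>0$, and hence $h_\mu\ge D(t-)\chi_\mu$. The ergodic decomposition gives $h_\mu\le D(t)\chi_\mu$.
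\end{proof}

\section{Conditioning on the past}\label{sec:past}

In Sections \ref{sec:past}--\ref{sec:flat} we fix $\mu$ and $K$ as in Theorem \ref{thm:slow}, and write $\chi=\chi_\mu$. We rescale so that $\Ga:=\Ga_t$ is the unit circle.

\subsection{A coding}
Take a square grid of small mesh, and through each critical point $c\in K$ draw $4d$ equally spaced lines. Let $Z$ be the union of all these lines, and let $\cP$ be the finite family of open convex polygons of $\C\setminus Z$ which meet $K$. For small mesh, the argument of $f'$ varies by less than $\pi/2$ on each polygon, so $f$ is injective on it. Let $M\ge2$ be a bound for $|f'|$ on the polygons.

The function $\log|z-c|$ is $\mu$-integrable because $\log|f'|$ is. By Fubini's theorem we may translate the grid, and rotate the lines through each $c$, so that $\log\dist(z,Z)$ is integrable. Then Lemma \ref{lem:pesin} applies with $V=\C\setminus Z$. In case (c) we take the mesh so small that $h_\mu(\cP)>\chi$.

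By Krieger's theorem, $T$ has a finite generator $\mathcal Q$. Put
\[
Y_n:=\big(\cP(z_n),\mathcal Q(T^n\hz)\big),\qquad \cG_n:=\sigma(Y_k:k\le n),
\]
and let $\nu$ be the conditional law of $z_0$ given $\cG_0$.

\begin{lemma}\label{lem:atoms}
Almost surely, $\nu$ has no atoms.
\end{lemma}

\begin{proof}
By the ergodic theorem for the information function, the conditional probability given $\cG_0$ of the observed word $Y_1\dots Y_n$ is $e^{-nh_\mu+o(n)}$. So the conditional law of $\hz$ has no atoms. Since $f$ is injective on each polygon, $z_0$ and $(Y_k)_{k\le0}$ together determine $\hz$.
\end{proof}

Let $B=B(c,r)$ be a disc with rational center and radius. We call $B$ \emph{admissible} if there are univalent maps $g_j:4B\to\cP(z_{-j})$, $j\ge0$, with $g_0=\mathrm{id}$ and $f\circ g_{j+1}=g_j$, such that
\[
\lambda_j:=|g_j'(c)|\to0,\qquad \varphi_j:=\frac{g_j-g_j(c)}{g_j'(c)}\to\varphi\quad\text{locally uniformly on }4B.
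\]
Admissibility is an event in $\cG_0$. The maps $g_j$ are unique, and they and $\varphi$ are $\cG_0$-measurable. By Lemma \ref{lem:pesin}, almost surely $z_0$ lies in some admissible disc. If $B$ is admissible, then
\begin{equation}\label{eq:branch}
\lambda_j\ge M^{-j},\qquad\text{and}\qquad z_{-j}=g_j(z_0)\ \text{ whenever }z_0\in4B .
\end{equation}
By Koebe's theorem, $\varphi_j$ and $\varphi$ are $C_0$-bi-Lipschitz on $3B$, where $C_0$ is an absolute constant.

\begin{definition}
We call $\mu$ \emph{flat} if, almost surely, for every admissible disc $B$ the measure $\nu|_{2B}$ is carried by a $\varphi$-line.
\end{definition}

\subsection{Hitting predictable targets}

\begin{lemma}\label{lem:hit}
Let $\Omega\in\cG_0$ have positive probability, and let $\delta,\rho>0$. For each $j\ge j_0$, let $S_j$ be a $\cG_0$-measurable random subset of $\C$ with $\nu(S_j)\ge\delta$ on $\Omega$. Let $\ep>0$. Then almost surely, for all large $n$ there is $j\in[j_0,\ep n]$ such that
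\[
T^{n+j}\hz\in\Omega\qquad\text{and}\qquad \dist\big(z_{n+j},S_j(T^{n+j}\hz)\big)\le\rho .
\]
\end{lemma}

\begin{proof}
The process $(Y_n)$ is generating. So there are $\ell\ge1$ and a function $\zeta$ of $Y_{-\ell},\dots,Y_\ell$ such that $A:=\{|\zeta-z_0|>\rho/2\}$ has probability less than $\delta\PP(\Omega)/4$. Let $I_j$ be the indicator of $\Omega\cap\{\dist(\zeta,S_j)\le\rho/2\}$. It is $\cG_\ell$-measurable, and
\[
\mathbb E(I_j\mid\cG_0)\ge\delta1_\Omega-\PP(A\mid\cG_0).
\]
For fixed $n$, consider the variables $\big(I_j-\mathbb E(I_j\mid\cG_0)\big)\circ T^{n+j}$. As $j$ runs through a residue class modulo $\ell$, they form a bounded martingale difference sequence. By Azuma's inequality and the Borel--Cantelli lemma, their sum over $j_0\le j\le\ep n$ is almost surely $o(n)$. The ergodic theorem now yields
\[
\sum_{j_0\le j\le\ep n}(I_j-1_A)\circ T^{n+j}\ge\big(\delta\PP(\Omega)-2\PP(A)\big)\ep n-o(n),
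\]
which is positive for large $n$. So for some $j$ we have $I_j=1$ and $1_A=0$ at $T^{n+j}\hz$.
\end{proof}

\section{The case of non-flat measures}\label{sec:nonflat}

This case needs none of the hypotheses (a)--(c).

\begin{proposition}\label{prop:nonflat}
If $\mu$ is not flat, then $\dist(z_n,\Ga)\ge e^{-o(n)}$ almost surely.
\end{proposition}

\begin{proof}
There is a disc $B=B(c,r)$ such that, with positive probability, $B$ is admissible and $\nu|_{2B}$ is not carried by any $\varphi$-line. The lines meeting a given compact set form a compact family. Hence there are $\delta>0$ and an event $\Omega\in\cG_0$ of positive probability on which $B$ is admissible and
\begin{equation}\label{eq:diffuse}
\nu\{z\in2B:\ \dist(\varphi(z),L)\ge\delta\}\ge\delta\qquad\text{for every line }L.
\end{equation}
By Egorov's theorem we may assume that $\lambda_j\to0$, and that $\varphi_j\to\varphi$ on $3B$, uniformly over $\Omega$.

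Work on $\Omega$, and put $x_j=g_j(c)$. If $|x_j|\ge1/2$, let $L_j'$ be the tangent line to $\Ga$ at $x_j/|x_j|$, and put $L_j:=(L_j'-x_j)/g_j'(c)$. For $z\in3B$ we have $|g_j(z)-x_j|=O(\lambda_j)$, and therefore
\begin{equation}\label{eq:tangent}
\dist(g_j(z),\Ga)\ge\dist(g_j(z),L_j')-O(\lambda_j^2)=\lambda_j\big(\dist(\varphi(z),L_j)-o(1)\big).
\end{equation}
If $|x_j|<1/2$, put $L_j:=\R$. In that case $\dist(g_j(z),\Ga)\ge1/4$ on $3B$ for large $j$. Now set
\[
S_j:=\{z\in2B:\ \dist(\varphi(z),L_j)\ge\delta\},\qquad \rho:=\min\{r/2,\ \delta/(3C_0)\}.
\]
If $\dist(z,S_j)\le\rho$, then $z\in3B$ and $\dist(\varphi(z),L_j)\ge\delta/2$. By \eqref{eq:tangent} there is a constant $j_0$ such that $\dist(g_j(z),\Ga)\ge\delta\lambda_j/4$ for all such $z$ and all $j\ge j_0$.

By \eqref{eq:diffuse}, Lemma \ref{lem:hit} applies. Take the index $j\le\ep n$ that it provides, and use \eqref{eq:branch} at $T^{n+j}\hz$. This gives $z_n=g_j(z_{n+j})$, and so $\dist(z_n,\Ga)\ge\frac{\delta}{4}M^{-\ep n}$ for all large $n$. As $\ep$ is arbitrary and $\PP$ is invariant, we also have $\PP(z_0\in\Ga)=0$, and the proposition follows.
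\end{proof}

\section{The case of flat measures}\label{sec:flat}

\subsection{Flat measures have dimension at most one}

\begin{lemma}\label{lem:thin}
If $\mu$ is flat, then $h_\mu(\cP)\le\chi$.
\end{lemma}

\begin{proof}
Let $W_n=(\cP(z_1),\dots,\cP(z_n))$. The mutual information of $W_n$ and $\cG_0$ is at most that of $(Y_1,\dots,Y_n)$ and $\cG_0$, which equals $H(Y_1,\dots,Y_n)-nh_\mu=o(n)$. Hence
\begin{equation}\label{eq:cond-entropy}
H(W_n\mid\cG_0)\ge nh_\mu(\cP)-o(n).
\end{equation}

Fix $\ep>0$ and put $s=e^{-n(\chi+\ep)}$. Choose finitely many rational discs such that, with probability greater than $1-\ep$, the point $z_0$ lies in one of them that is admissible. By flatness, $z_0$ then lies in a $\cG_0$-measurable union of boundedly many $\varphi$-lines. Split this union into $O(1/s)$ pieces of diameter less than $s$.

Now apply Lemma \ref{lem:pesin} at $T^n\hz$, together with Koebe's theorem. For large $n$, with probability greater than $1-\ep$, all points of $B(z_0,s)$ visit the same polygons as $z_0$ at times $1,\dots,n$. When both events occur, the piece containing $z_0$ determines $W_n$. Thus
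\[
H(W_n\mid\cG_0)\le n(\chi+\ep)+2\ep n\log\#\cP+O(1).
\]
Compare with \eqref{eq:cond-entropy} and let $\ep\to0$.
\end{proof}

\subsection{The boundary is not straight in any chart}

\begin{lemma}\label{lem:notstraight}
Assume {\rm(a)} or {\rm(b)} of Theorem \ref{thm:slow}. There is $r_1\in(0,1)$ with the following properties. The chart of every regular backward orbit in $K$ with $\dist(z_0,\Ga)\le r_1$ extends to a univalent holomorphic function on $B(z_0,r_1)$. No locally uniform limit of such charts maps an arc of $\Ga$ into a line.
\end{lemma}

\begin{proof}
\emph{Case} (a). Choose $r_1$ so that the spherical disc $\Delta:=\{|z|>1-3r_1\}\cup\{\infty\}$ is disjoint from $P$. Each $g_n$ extends to a univalent meromorphic function on $\Delta$. The normalized branches in \eqref{eq:chart} converge near $z_0$ to a univalent function. Being injective, they omit a fixed disc about $0$ outside a small neighborhood of $z_0$. By Montel's theorem they converge on $\Delta$ to a univalent meromorphic extension of $\varphi$.

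Suppose that $\varphi$ has a pole, and let $\Delta'$ be a small disc about it. Since $g_n'(z_0)\to0$, the complement of $g_n(\Delta')$ has diameter tending to $0$. But $f$ has at least two distinct critical points, and $g_n(\Delta')$ contains none of them when $n\ge1$. This is a contradiction.

So all the charts in question are holomorphic and univalent on $\Delta$, and by Koebe's theorem so are their limits. If such a function mapped an arc of $\Ga$ into a line, then by analyticity it would map all of $\Ga$ injectively into that line. This is impossible.

\medskip
\emph{Case} (b). By hyperbolicity there is $r_1<\dist(K,\Exc)$ such that every backward orbit in $K$ is regular, with its branches univalent on $B(z_0,r_1)$. The convergence in \eqref{eq:chart} is uniform over the compact space of these orbits. Hence a limit of charts is again the chart $\varphi$ of a backward orbit $(z_{-n})$ in $K$.

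Let $\psi_j$ be the inverse of the chart of $(z_{-j-n})_{n\ge0}$. It is defined and univalent on $\{|w|<r_1/4\}$. From \eqref{eq:chart},
\begin{equation}\label{eq:poincare}
\psi_0(w)=f^j\big(\psi_j(g_j'(z_0)w)\big).
\end{equation}
Since $g_j'(z_0)\to0$, this formula extends $\psi_0$ to a meromorphic function on $\C$. The same applies to every $\psi_j$.

We claim that $\psi_0$ has image $\Ch\setminus\Exc$, and that its set of critical values is $P\setminus\Exc$. The image omits $\Exc$ by \eqref{eq:poincare} and the choice of $r_1$. It contains $f^j(B(z_{-j},r_1/16))$ for every $j$. Infinitely many of the discs $B(z_{-j},r_1/16)$ contain a common neighborhood of a point of $J$. The iterates of such a neighborhood eventually contain any given compact subset of $\Ch\setminus\Exc$; see \cite[Section 6.9]{Be}. This determines the image of $\psi_0$, and likewise that of each $\psi_j$.

If $w$ is a critical point of $\psi_0$, take $j$ so large that $|g_j'(z_0)w|<r_1/4$. Then \eqref{eq:poincare} shows that $\psi_0(w)\in P$. Conversely, let $f^j(c)\notin\Exc$, where $c$ is critical and $j\ge1$. Then $c$ is a value of $\psi_j$, so $f^j(c)$ is a critical value of $\psi_0$. This proves the claim.

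Now suppose that $\varphi$ maps an arc of $\Ga$ into a line $L$. Let $\sigma$ and $\sigma_L$ be the reflections in $\Ga$ and $L$. The identity theorem gives $\psi_0\circ\sigma_L=\sigma\circ\psi_0$ on $\C$. So $\sigma$ preserves both the image and the critical values of $\psi_0$. As $\Exc\subset P$, the circle $\Ga$ is symmetric, contrary to (b).
\end{proof}

\begin{lemma}\label{lem:contact}
Assume {\rm(a)} or {\rm(b)}. There are $k\ge1$ and $c_0,r_0>0$ with the following property. Let $\varphi$ be the chart of a regular backward orbit in $K$ with $\dist(z_0,\Ga)\le r_0$, and let $\gamma$ be a $\varphi$-line. Then there are points $p_1,\dots,p_k$ such that
\[
\dist(x,\Ga)\ge c_0\min_i|x-p_i|^k\qquad\forall\,x\in\gamma\cap B(z_0,r_0).
\]
\end{lemma}

\begin{proof}
By Koebe's theorem, $\psi=\varphi^{-1}$ is defined on $\{|w|<r_1/4\}$, and we can choose $r_0<r_1$ so that $|\varphi|<r_1/100$ on $B(z_0,r_0)$. We may parametrize the line as $w_0+e^{i\theta}s$, $s\in\R$, with $|w_0|\le r_1/100$. Only $|s|\le r_1/50$ is relevant. The function
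\[
\Phi(s):=\psi(w_0+e^{i\theta}s)\,\overline{\psi(w_0+e^{i\theta}\bar s)}-1
\]
is holomorphic for $|s|<r_1/5$. For real $s$ it equals $|x|^2-1$, where $x=\psi(w_0+e^{i\theta}s)$.

These functions form a normal family, and by Lemma \ref{lem:notstraight} no limit vanishes identically. By Hurwitz's theorem, the number of zeros $s_i$ of $\Phi$ in $\{|s|\le r_1/10\}$ is at most some constant $k\ge1$. The same compactness gives $|\Phi(s)|\ge c\prod_i|s-s_i|$ for $|s|\le r_1/50$, with a uniform $c>0$. If there are fewer than $k$ zeros, complete the list with copies of $0$. The inequality persists, since each new factor is less than $1$.

Put $p_i=\psi(w_0+e^{i\theta}s_i)$. The lemma follows because $\psi$ is uniformly Lipschitz on $\{|w|\le r_1/8\}$, and $\big||x|^2-1\big|$ is comparable to $\dist(x,\Ga)$.
\end{proof}

\subsection{Slow recurrence}

\begin{proposition}\label{prop:flat}
If $\mu$ is flat and {\rm(a)} or {\rm(b)} holds, then $\dist(z_n,\Ga)\ge e^{-o(n)}$ almost surely.
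\end{proposition}

\begin{proof}
Let $k,c_0,r_0$ be as in Lemma \ref{lem:contact}. Choose a disc $B=B(c,r)$ such that, with positive probability, $B$ is admissible and $\nu(B)>0$. By Lemma \ref{lem:atoms} and Egorov's theorem, there are $\delta>0$, $\rho\in(0,r/2)$ and an event $\Omega\in\cG_0$ of positive probability on which:
\begin{itemize}
\item $B$ is admissible, $\nu(B)\ge2\delta$, and $\lambda_j\to0$ uniformly;
\item every disc of radius $(2C_0+2)\rho$ has $\nu$-measure at most $\delta/k$.
\end{itemize}
On $\Omega$, let $\gamma\subset2B$ be the part in $2B$ of the $\varphi$-line carrying $\nu|_{2B}$. This line is unique because $\nu$ has no atoms. Call $z\in\gamma$ \emph{$j$-bad} if
\[
\dist(g_j(z),\Ga)<c_0(\rho\lambda_j)^k .
\]

We claim that, for $j$ larger than some constant $j_0$, the $j$-bad points are covered by $k$ discs of radius $2C_0\rho$. Choose $y\in B$ with $g_i(y)\in K$ for all $i$. By \eqref{eq:branch}, $\nu$-almost every point of $B$ has this property. For large $j$ the set $g_j(3B)$ lies in $B(g_j(y),r_0/2)$. If $\dist(g_j(y),\Ga)>r_0$, there are therefore no $j$-bad points once $j$ is large.

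Otherwise, consider the backward orbit $(g_{j+i}(y))_{i\ge0}$. It is regular and lies in $K$. On $g_j(3B)$ its chart $\varphi^*$ is the composition of $\varphi\circ f^j$ with an affine map. Hence $g_j(\gamma)$ lies in a $\varphi^*$-line. By Lemma \ref{lem:contact}, each $j$-bad point $z$ satisfies $|g_j(z)-p_i|<\rho\lambda_j$ for one of $k$ points $p_i$. Since $\varphi_j$ is $C_0$-bi-Lipschitz, the claim follows.

Let $S_j$ consist of the points of $\gamma\cap B$ having no $j$-bad point within distance $2\rho$. It is $\cG_0$-measurable, and $\nu(S_j)\ge\delta$ on $\Omega$ for $j\ge j_0$. Take the index $j\le\ep n$ provided by Lemma \ref{lem:hit}. Then $z_{n+j}\in2B$, so almost surely $z_{n+j}$ lies on the curve $\gamma$ belonging to $T^{n+j}\hz$. It is within distance $\rho$ of $S_j$, so it is not $j$-bad. By \eqref{eq:branch},
\[
\dist(z_n,\Ga)\ge c_0\rho^kM^{-k\ep n}\qquad\text{for all large }n.
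\]
We conclude as in Proposition \ref{prop:nonflat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
Under (a) or (b), combine Propositions \ref{prop:nonflat} and \ref{prop:flat}. Under (c) we have $h_\mu(\cP)>\chi$, so $\mu$ is not flat by Lemma \ref{lem:thin}, and Proposition \ref{prop:nonflat} applies.
\end{proof}

\section{Distance sets of horseshoes}\label{sec:distance}

In this section $(f,a)$ is non-degenerate. Let $\La$ be a horseshoe for branches of $f^{-n}$. Put $\theta=(f^n)'/|(f^n)'|$ on $\La$, and consider the circle extension $(z,\xi)\mapsto(f^n(z),\xi/\theta(z))$. We quote three facts.
\begin{enumerate}[(F1)]
\item If the extension has a dense orbit, then $\dim_H\Psi(\La)=\min\{1,\dim_H\La\}$ for every real $C^1$ function $\Psi$ near $\La$ whose gradient does not vanish on $\La$. This is the projection theorem of Bruce and Jin \cite{BJ}, for a system with the open set condition.
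\item If it has no dense orbit, then $\theta^q=(u\circ f^n)/u$ for some integer $q\ge1$ and some continuous $u:\La\to\{|\xi|=1\}$. This is the standard criterion for ergodicity of a H\"older circle extension of a full shift; see \cite{Pa}.
\item If all the defining branches of $\La$ are affine in one holomorphic coordinate, then $f$ is a Latt\`es map, or is conjugate to $z^{\pm d}$ or to a Chebyshev polynomial up to sign. This is Ji and Xie's theorem on linear repellers \cite[Theorem 1.1]{JX}.
\end{enumerate}

\begin{lemma}\label{lem:distance}
Let $G$ be a branch of $f^{-k}$ defined near $\La$, with $0<F\circ G<\infty$ on $\La$. Then $\dim_HF(G(\La))=\min\{1,\dim_H\La\}$.
\end{lemma}

\begin{proof}
The gradient of $F\circ G$ does not vanish on $\La$. By (F1) and (F2) we may assume that $\theta^q=(u\circ f^n)/u$.

We first show that some cylinder lies in a regular analytic arc. Fix $y_0\in\La$. For each infinite word $\omega$, let $\varphi_\omega$ be the chart at $y_0$ determined by the branches $g^{\omega_j}\circ\cdots\circ g^{\omega_1}$. It is univalent on the disc $B$ of the horseshoe. Each of these branches $g$ satisfies $(g'/|g'|)^q=(u\circ g)/u$ on $\La$. In the limit we get
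\[
\big(\varphi_\omega'(y)/|\varphi_\omega'(y)|\big)^q=u(y_0)/u(y)\qquad\forall\,y\in\La .
\]
So for any two words $\omega,\tau$, the holomorphic function $R=(\varphi_\omega'/\varphi_\tau')^q$ is real on $\La$. If some such $R$ is not constant, then $R^{-1}(\R)$ is a regular analytic arc near any point of $\La$ at which $R'\ne0$. This arc contains a cylinder.

Otherwise all the $\varphi_\omega$ coincide. Since $\varphi_\omega\circ g^i$ is an affine function of $\varphi_{i\omega}$, every $g^i$ is then affine in this common coordinate. By (F3), and since $f$ is not a Latt\`es map, $J$ lies in a circle. Again some cylinder lies in a regular analytic arc.

In particular $\dim_H\La\le1$. If $F\circ G$ is not constant on the arc, then it is bi-Lipschitz on a smaller cylinder, and the lemma follows. If it is constant, then $G(g^v(\La))\subset\Ga_s$ for some $s$ and some non-empty word $v$. Both $f^k(\Ga_s)$ and $f^{k+n|v|}(\Ga_s)$ then contain $g^v(\La)$. So $\Ga_s$ is preperiodic, which is excluded.
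\end{proof}

\begin{proposition}\label{prop:local}
Let $\La$ be a horseshoe whose orbit $X$ satisfies $m:=\min_XF>0$. Then
\[
\dim_H\big(\EE\cap[m,m+\ep)\big)\ge\min\{1,\dim_H\La\}\qquad\forall\,\ep>0 .
\]
\end{proposition}

\begin{proof}
Let $\La$ be defined by the branches $g^1,\dots,g^N$ of $f^{-n}$ on $B$, and fix $\ep'>0$.

\medskip
\emph{Step 1.} We find a large sub-horseshoe whose orbit avoids $\Ga_m$. Let $\mu_0$ be the $f^n$-invariant Gibbs measure of full dimension on $\La$. The average of $\mu_0,\dots,f^{n-1}_*\mu_0$ is an ergodic measure on the hyperbolic set $X\subset K(m)$, and $\Ga_m$ is not symmetric. By Theorem \ref{thm:slow}, $\dist(f^j(z),\Ga_m)\ge e^{-o(j)}$ for $\mu_0$-almost every $z$. Put
\[
U:=\Big\{z\in\bigcup_i g^i(B):\ F(f^j(z))>m\ \text{ for }0\le j<n\Big\}.
\]
For $z\in\La$, the distance from $z$ to $\C\setminus U$ is at least a constant times $\min_{j<n}\dist(f^j(z),\Ga_m)$. So Lemma \ref{lem:horseshoe} applies to $f^n$, $\mu_0$ and $U$. It gives a horseshoe $\La'$ with $\dim_H\La'>\dim_H\La-\ep'$ whose $f^n$-orbit lies in $U$. Consequently $\La'\subset\La$, and the minimum $m'$ of $F$ on the $f$-orbit of $\La'$ satisfies $m'>m$.

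\medskip
\emph{Step 2.} Choose $p\in\La$ and $j_0<n$ with $F(f^{j_0}(p))=m$. Let $g^u(\La)$, with $u$ non-empty, be a cylinder containing $p$ so small that $F\circ f^{j_0}<\min\{m',m+\ep\}$ on it.

For $y\in\La'$, the orbit of $g^u(y)$ stays in $X$, and from time $n|u|$ on it stays in $\{F\ge m'\}$. The infimum of $F$ along this orbit is therefore attained at some time $j<n|u|$. By Lemma \ref{lem:E}, it belongs to $\EE\cap[m,m+\ep)$.

For each $j<n|u|$, the points $y\in\La'$ for which the infimum is attained at time $j$ form a closed set. These finitely many sets cover $\La'$, so one of them contains a cylinder $\tilde g(\La')$ of $\La'$. For that $j$, the map $G:=f^j\circ g^u\circ\tilde g$ is a branch of an inverse iterate of $f$, and
\[
F(G(\La'))\subset\EE\cap[m,m+\ep).
\]
By Lemma \ref{lem:distance}, the left side has dimension $\min\{1,\dim_H\La'\}$. Let $\ep'\to0$.
\end{proof}

\section{Proofs of the other main theorems}\label{sec:other}

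\begin{proof}[Proof of Theorem \ref{thm:bifurcation}]
By Lemma \ref{lem:E}, $\EE\cap[t,\infty)\subset F(K(t))$. Since $F$ is locally Lipschitz where it is finite, the upper bound follows.

For the lower bound we may assume that $D(t+)>0$. An ergodic measure on $K(s)$, with $s>t$, stays at a positive distance from $\Ga_t$. So Lemma \ref{lem:horseshoe}, with $U=\{F>t\}$, gives horseshoes whose orbits satisfy $m=\min_XF>t$, and whose dimensions come arbitrarily close to $D(t+)$. Now apply Proposition \ref{prop:local}.

Finally, suppose that $D(t+\ep/2)<D(t+)$. A horseshoe of dimension greater than $D(t+\ep/2)$ cannot have its orbit in $K(t+\ep/2)$. So the horseshoes above eventually satisfy $t<m<t+\ep/2$, and Proposition \ref{prop:local} gives the lower bound for $\EE\cap[t,t+\ep)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:poly}, $(f,a)$ is non-degenerate. For every $s\ge t$ the set $K(s)$ is hyperbolic, so $D(s)=\eta(s)$, and $\eta$ is continuous at $s$ by Theorem \ref{thm:continuity}(ii). In particular $D(t+)=\eta(t)$. Theorem \ref{thm:bifurcation} now gives \eqref{eq:identity}, and also its local form when $t\in\BB$.

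If $\eta(t)<1$, then \eqref{eq:identity} shows that the closed set $\EE\cap[t,\infty)$ is Lebesgue null. By Lemma \ref{lem:E}, $\eta$ is locally constant on the rest of $[t,\infty)$.
\end{proof}

\end{document}
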